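\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Cycles through two edges in signed graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
DeVos and Nurse determined when all cycles through two given edges of a 3-connected signed graph have the same sign. We give a short proof of their theorem that needs nothing beyond Menger's theorem.
\end{abstract}

\section{Introduction}

Graphs in this note are finite, and may have parallel edges but no loops. A \emph{signed graph} is a graph $G$ with a map $\sigma : E(G) \to \{-1,1\}$. The \emph{sign} of a subgraph is the product of the signs of its edges, and $G$ is \emph{balanced} if it has no negative cycle. A \emph{parallel class} consists of all the edges between two adjacent vertices.

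For one edge $e$ of a 2-connected signed graph $G$, it is an exercise to show that the cycles through $e$ agree in sign precisely when $G-e$ is balanced. Zaslavsky \cite[E2]{Zas} raised the corresponding question for two edges. Call $e_1$ and $e_2$ \emph{tied} if all cycles containing both have the same sign. DeVos and Nurse \cite{DN} reduced the question to 3-connected graphs and answered it with the following theorem, which we reprove here.

\begin{theorem}[DeVos and Nurse]\label{main}
Let $e_1,e_2$ be distinct edges of a 3-connected signed graph $G$, neither of them parallel to another edge. Then $e_1$ and $e_2$ are tied if and only if at least one of the following is true:
\begin{enumerate}
\item For some parallel class $F$ with edges of both signs, $F^+ = F \cup \{e_1,e_2\}$ is an edge-cut and $G-F^+$ is balanced.
\item The edges $e_1$ and $e_2$ have a common end $v$, and $G-v$ is balanced.
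\item The graph $G-\{e_1,e_2\}$ is balanced.
\end{enumerate}
\end{theorem}

The proof in \cite{DN} takes a minimum counterexample and an extremal negative cycle, and analyses the bridges of this cycle until one of three minors appears. To deal with parallel edges it also invokes Lov\'asz's characterization \cite[6.67]{Lov} of the triples of edges in a 3-connected graph that lie on no cycle.

Kano and Yamaguchi \cite{KY} gave a second proof in the course of designing a linear-time algorithm. They consider all pairs of disjoint paths whose ends are the four ends of $e_1$ and $e_2$, whether or not these paths form a cycle with $e_1$ and $e_2$. They show that such pairs have no signs other than those already obtained from cycles. Then, by a case analysis, they turn a negative cycle into two pairs of opposite sign.

Our proof carries their relaxation one step further, by allowing the two paths to touch. The objects we then have are exactly the forests whose vertices of odd degree are the four ends, and it takes only a few lines to turn a negative cycle into two such forests of opposite sign. The price is one short uncrossing argument, claim (2) in Section~3. Claim (1) there is a form of \cite[Lemma 4.2]{KY}; we prove it from the same three paths, but without distinguishing cases. The device of comparing signs through a symmetric difference of several cycles containing $e_1$ and $e_2$ already appears in \cite{DN}.

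We use no induction, minors or extremal cycles. Nor do we use Lov\'asz's result, so its derivation from Theorem~\ref{main}, noted in \cite{DN}, now gives an independent proof of it.

\section{Reduction to forests}

We write $+$ for the symmetric difference of edge sets, call the result a \emph{sum}, and identify a set of edges with the subgraph it forms. The sign of a sum is the product of the signs of its terms. A path \emph{from $X$ to $Y$} meets $X$ only in its first vertex and $Y$ only in its last, and may have length zero. In particular, it uses no edge with both ends in $X$ or both ends in $Y$. Disjoint always means vertex-disjoint.

We use Menger's theorem \cite[Section 3.3]{Die} in this form: if $X$ and $Y$ are sets of at least $k$ vertices each in a $k$-connected graph, then there are $k$ disjoint paths from $X$ to $Y$. Recall also that a simple 3-connected graph is 3-edge-connected, so every nonempty edge-cut of a 3-connected graph contains at least three parallel classes.

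In this section and in Lemma~\ref{mainLem}, let $G,e_1,e_2$ be as in Theorem~\ref{main}, and assume that $e_1$ and $e_2$ have no common end. Call their four ends the \emph{terminals}, and put $H = G-\{e_1,e_2\}$. Note that $H$ is connected. A \emph{join} is a set of edges of $H$ that contains no cycle and whose vertices of odd degree are exactly the terminals. (In the usual language these are the minimal $T$-joins, where $T$ is the set of terminals.)

A join is the union of two edge-disjoint paths that pair up the terminals. These paths share at most one vertex, since their union contains no cycle. So there are two kinds of join:
\begin{itemize}
\item A \emph{path pair} consists of two disjoint paths. It is \emph{crossing} if it forms a cycle together with $e_1$ and $e_2$.
\item A \emph{spider} consists of four paths, its \emph{legs}, that run from a \emph{centre} $v$ to the four terminals and are disjoint apart from $v$. If $v$ is a terminal, then one leg has length zero.
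\end{itemize}

\begin{observation}\label{two}
Every cycle $C \subseteq H$ of length at least three is the sum of two joins.
\end{observation}

\begin{proof}
Take three disjoint paths $P_1,P_2,P_3$ in $G$ from the set of terminals to $C$; they lie in $H$. Take a path $P_4$ in $H$ from the remaining terminal to $C \cup P_1 \cup P_2 \cup P_3$. We may assume that $P_4$ misses $P_1$. The graph $U = C \cup P_1 \cup \dots \cup P_4$ is connected, and $C$ is its only cycle.

Let $J$ be the sum of two paths of $U$ that pair up the terminals. In both $J$ and $J+C$, the vertices of odd degree are exactly the terminals. The set $V(P_1)$ contains just one terminal, and the only edges of $U$ leaving this set are two edges of $C$. By parity, $J$ and $J+C$ each contain exactly one of these two edges. Hence neither contains $C$, and both are joins.
\end{proof}

\section{Proofs}

In view of Observation~\ref{two}, the main task is to compare the signs of joins.

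\begin{lemma}\label{mainLem}
If $e_1$ and $e_2$ are tied, then all joins have the same sign.
\end{lemma}

\begin{proof}
By hypothesis all crossing path pairs have the same sign $\varepsilon$. Since $\varepsilon^3 = \varepsilon$, it is enough to establish the following two claims.

\bigskip

\noindent (1) Every path pair that is not crossing is the sum of three crossing path pairs.

\bigskip

Such a pair $J$ consists of paths $P_1$ and $P_2$, where $P_i$ has the same ends as $e_i$. As no edge is parallel to $e_i$, the path $P_i$ has at least three vertices. So $G$ has three disjoint paths $R_1,R_2,R_3$ from $P_1$ to $P_2$, and they lie in $H$. For $i<j$, let $Z_{ij}$ be the unique cycle in $J \cup R_i \cup R_j$. The set $J+Z_{ij}$ arises from $J$ by adding $R_i$ and $R_j$ and removing the segments of $P_1$ and $P_2$ between them, so it is a crossing path pair. Since $Z_{12}+Z_{13}+Z_{23} = \emptyset$, these three pairs have sum $J$.

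\bigskip

\noindent (2) Every spider is the sum of three path pairs.

\bigskip

Let $J$ be a spider with centre $v$. Write $e_1 = t_1t_2$ and $e_2 = t_3t_4$, and let $L_i$ be the leg ending at $t_i$. A \emph{link} is a path in $H-v$ that has its ends on two different legs and has no other vertex in $J$. These two legs form the \emph{type} of the link. We begin by finding two disjoint links of different types.

As no edge is parallel to $e_1$ or $e_2$, each of the paths $L_1 \cup L_2$ and $L_3 \cup L_4$ has at least two vertices other than $v$. So the 2-connected graph $G-v$ has two disjoint paths $Q,R$ from $(L_1 \cup L_2)-v$ to $(L_3 \cup L_4)-v$, and these are links. Suppose they have the same type, say $\{L_1,L_3\}$. Then $t_1,t_3 \neq v$, and by symmetry we may assume $t_2 \neq v$. The connected graph $G-\{v,t_1\}$ has a path $P$ from $L_2$ to $L_1 \cup L_3 \cup L_4 \cup Q \cup R$. This path uses neither $e_1$ nor $e_2$, and it misses one of $Q$ and $R$, say $Q$. If $P$ ends in the interior of $R$, continue it along $R$ until it reaches $J$. We now have a link that starts on $L_2$ and is disjoint from $Q$, and we use it in place of $R$.

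Thus $Q$ and $R$ are disjoint links of different types. Let $Z_Q$ and $Z_R$ be the unique cycles in $J \cup Q$ and $J \cup R$. The three sets
\[
J+Z_Q, \qquad J+Z_R, \qquad J+Z_Q+Z_R
\]
have sum $J$, and we check that each is a path pair. Let $Q^*$ be the path obtained by extending both ends of $Q$ along their legs, away from $v$, to the terminals. Define $R^*$ likewise. Then $J+Z_Q$ consists of $Q^*$ and the path formed by the other two legs, and similarly for $J+Z_R$. If $Q$ and $R$ meet no common leg, then $J+Z_Q+Z_R$ consists of $Q^*$ and $R^*$. Otherwise they meet exactly one common leg $L$, and we may assume that $R$ meets $L$ nearer to $v$ than $Q$ does. Then $J+Z_Q+Z_R$ consists of $Q^*$ and the path that comes in along the other leg met by $R$, crosses $R$, follows $L$ to $v$, and leaves along the fourth leg. In each case the two paths are disjoint. This proves (2), and with it the lemma.
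\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that one of the three outcomes holds, and let $K$ be the balanced graph named in it. Every cycle through $e_1$ and $e_2$ has all its other edges in $K$. This is clear for outcomes 2 and 3. For outcome 1, such a cycle has at most one edge in $F$ and an even number of edges in the cut $F^+$, so it has none in $F$. Hence the sum of two such cycles is an edge-disjoint union of cycles of $K$, and is positive. So $e_1$ and $e_2$ are tied.

Conversely, let $e_1$ and $e_2$ be tied. Suppose they have a common end, say $e_i = vv_i$, where $v_1 \neq v_2$. If the 2-connected graph $G-v$ had a negative cycle $C$, then two disjoint paths in $G-v$ from $\{v_1,v_2\}$ to $C$, completed by either of the two paths of $C$ between their ends, would give cycles of both signs through $e_1$ and $e_2$. So outcome 2 holds.

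Now let $e_1$ and $e_2$ have no common end. By Observation~\ref{two} and Lemma~\ref{mainLem}, every cycle of length at least three in $H = G-\{e_1,e_2\}$ is positive. So either outcome 3 holds, or some parallel class $F$ has edges of both signs. In the latter case no cycle of length at least three in $H$ uses an edge of $F$, for exchanging that edge within $F$ would produce such cycles of both signs. Therefore $H-F = G-F^+$ is disconnected. As every nonempty edge-cut of $G$ contains at least three parallel classes, $F^+$ is itself an edge-cut. If a second class $F'$ had edges of both signs, then $F' \cup \{e_1,e_2\}$ would likewise be an edge-cut, and the sum of these two cuts would be the edge-cut $F \cup F'$, which contains only two classes. Hence $G-F^+$ has no negative cycle of length two either, and outcome 1 holds.
\end{proof}

\end{document}
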